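# A short barrier proof of the Freidlin–Koralov metastability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freidlin and Koralov found the limit, at exponentially long times, of the solution of a quasi-linear parabolic equation with small diffusion and an attracting drift. Their proof, and the later one of Ishii and Souganidis, first uses parabolic regularity theory to show that the solution is almost constant in space. We remove this step and compare the solution directly with an explicit barrier. The proof needs no large deviations, regularity estimates or viscosity theory.

## 1. The theorem

Write $h=\varepsilon^2$, place the equilibrium at $0$, and let $B_r$ be the open ball of radius $r$ about $0$. We assume the following, which is less than is assumed in [FK].

- $D\subset\mathbb R^d$ is a bounded domain containing $0$, with $C^1$ boundary and outer normal $n$, and $g\in C(\bar D)$.
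- The matrix $a(x,z)$ is symmetric, positive definite and continuous on $\bar D\times\mathbb R$.
- The field $b$ is Lipschitz, $b\cdot n<0$ on $\partial D$, and $b(x)\cdot x\le0$ near $0$. Every trajectory of $\dot x=b(x)$ starting in $D$ tends to $0$.

Put
$$\mathcal L_zf=\tfrac h2\operatorname{tr}\big(a(x,z)\nabla^2f\big)+b(x)\cdot\nabla f .$$
Let $u=u^h\in C([0,\infty)\times\bar D)\cap C^{1,2}((0,\infty)\times D)$ solve
$$u_t=\mathcal L_{u(t,x)}u\quad\text{in }(0,\infty)\times D,\qquad u=g\quad\text{if }t=0\text{ or }x\in\partial D. \tag{1}$$

The Lagrangian and Hamiltonian at level $c$ are
$$L_c(x,v)=\tfrac12a(x,c)^{-1}(v-b(x))\cdot(v-b(x)),$$
$$H_c(x,p)=\sup_v\{p\cdot v-L_c(x,v)\}=\tfrac12a(x,c)p\cdot p+b(x)\cdot p .$$
The quasi-potential $V_c(x)$ is the infimum of the action $\int L_c(\gamma,\dot\gamma)$ over paths in $\bar D$ from $0$ to $x$, of any duration. Let $M(c)=\min_{\partial D}V_c$, and let $A(c)\subset\partial D$ be the set of minimizers.

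Call the level $c$ **rising** if $g>c$ on $A(c)$, and **falling** if $g<c$ on $A(c)$. Let $c_0=g(0)$. The crossing hypothesis is that there is a level $c_1$ with the following properties.

> **(C)** If $c_1\ge c_0$, all levels in $[c_0,c_1)$ are rising, and falling levels accumulate at $c_1$ from above. If $c_1\le c_0$, all levels in $(c_1,c_0]$ are falling, and rising levels accumulate at $c_1$ from below.

Let $c(\lambda)$ be the first level on the way from $c_0$ to $c_1$ at which $M\ge\lambda$. Put $c(\lambda)=c_1$ if there is none.

**Theorem 1** ([FK, Theorem 3.1], [IS2, Theorem 1]). *Assume (C), and let $c(\cdot)$ be continuous at $\lambda>0$. Then, as $h\to0$,*
$$u^h(e^{\lambda/h},\cdot)\to c(\lambda)\quad\text{uniformly on compact subsets of }D.$$

This contains the theorem of [IS2], whose hypotheses give (C) directly. Section 5 shows that the hypotheses of [FK] also give (C), apart from one borderline configuration that their wording admits and their proof tacitly excludes. The Appendix shows that the conclusion can be false in that configuration, so it has to be excluded.

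### Earlier proofs

Freidlin and Koralov [FK] use Freidlin–Wentzell exit estimates [FW], extended to time-dependent diffusion matrices. To freeze the coefficient $a(x,u)$, they first prove that $u$ is asymptotically constant in $x$. This takes an interior gradient estimate, Aronson's estimate and an iteration. A series of subsequence arguments then identifies the limit.

Ishii and Souganidis [IS2], building on their treatment of the linear case [IS1], gave a PDE proof under weaker regularity assumptions. It follows the same plan. Asymptotic constancy comes from the Krylov–Safonov Harnack inequality and from viscosity solutions of Pucci and transport equations. They also need stability of the quasi-potential under changes of the diffusion matrix that are small only away from $\partial D$. I know of no later simplification.

### What is new

The proof below rests on one observation. Where a barrier $w$ touches $u$, we have $a(x,u)=a(x,w)$. So only the barrier needs to be almost constant, and nothing needs to be known about the oscillation of $u$. Two constructions make this work.

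1. We replace the usual exponential barrier by the smooth ramp $h\log(1+e^{(\psi-\ell)/h})$. Wherever the ramp is not almost zero, it is almost linear in $\psi$. There the drift dominates and the value of $a$ is irrelevant.
2. We add Gaussians centred along a single nearly optimal exit path. The resulting barrier does the work of both the exit time and the exit location estimates.

Asymptotic constancy, the stability theory and the subsequence arguments are then unnecessary. The tools used are calculus, Rademacher's theorem and mollification.

Several ingredients are borrowed, though all are proved here. Lemma 4 is from [IS1], as is the use of exponentials of strict sub- and supersolutions of $H=0$ together with a slowly varying term in $t$. Lemma 3 is a variant of a result in [IS2, Section 2], with a direct proof. Prolonging a nearly optimal path beyond $\partial D$ comes from [FW, Chapter 4]. Taking a maximum of paraboloids is the familiar sup-convolution device.

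## 2. Four lemmas

Extend $a$ continuously and $b$ as a Lipschitz field to all $x\in\mathbb R^d$, and let $X_t$ be the flow of $b$. Then $X_t\bar D\subset D$ for $t>0$. Small balls about $0$ are forward invariant. By compactness, for every $r>0$ there is therefore a $T>0$ with $X_T\bar D\subset B_r$.

We have $V_c\ge0=V_c(0)$. The function $V_c$ is Lipschitz, because any $x,y\in\bar D$ are joined in $\bar D$ by a unit-speed path of length at most $C|x-y|$. The function $M$ is continuous, because $L_{c'}=(1+o(1))L_c$ uniformly as $c'\to c$.

**Lemma 2 (first contact).** *Let $w$ be continuous on $[t_0,t_1]\times\bar D$, with $w<u$ if $t=t_0$ or $x\in\partial D$. Suppose that for each point where $w$ and $u$ have a common value $z$, there is a $C^{1,2}$ function $\tilde w\le w$ such that $\tilde w=z$ and $\tilde w_t<\mathcal L_z\tilde w$ at that point. Then $w<u$ everywhere.*

*Proof.* Otherwise take a contact point with least $t$. The function $u-\tilde w$ vanishes there and is nonnegative up to that time. Hence $(u-\tilde w)_t\le0\le\mathcal L_z(u-\tilde w)$ at that point. Since $u_t=\mathcal L_zu$ there, we get $\tilde w_t\ge\mathcal L_z\tilde w$, a contradiction. ∎

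Let $g_{\min}$ and $g_{\max}$ be the extreme values of $g$ on $\bar D$. Taking $w=g_{\min}-\delta(1+t)$ and letting $\delta\downarrow0$ gives $u\ge g_{\min}$. Symmetrically, $u\le g_{\max}$. So the matrices $a(x,z)$ at contact points are uniformly bounded.

**Lemma 3 (transport).** *Let $k<k'$ and $B_r\subset D$. Let $E\subset\bar D$ be compact, with $g>k$ on $E\cap\partial D$. There is a $T$ such that, for all small $h$ and all $t_0\ge0$,*
$$u(t_0,\cdot)\ge k'\text{ on }B_r\quad\Longrightarrow\quad u(t_0+T,\cdot)\ge k\text{ on }E.$$

*Proof.* Lowering $k'$, we may assume $g>k'$ on $E\cap\partial D$. Choose $T$ with $X_T\bar D\subset B_{r/2}$. The compact set $\{X_sy:y\in E,\ 0\le s\le T\}$ meets $\partial D$ only in $E$. So its distance from $\partial D\cap\{g\le k'\}$ is at least some $d_0\in(0,r/2)$.

Choose $N>0$ with $k'-Nd_0^2\le g_{\min}$. Let $\delta=(k'-k)/(1+T)$, and let $\beta$ be the Lipschitz constant of $b$. For $y\in E$ and $0\le t\le T$, put
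$$w(t,x)=k'-\delta(1+t)-Ne^{2\beta t}|\xi|^2,\qquad \xi=x-X_{T-t}y .$$
If $t=0$ or $x\in\partial D$, then either $u(t_0+t,x)\ge k'$ or $|\xi|\ge d_0$. In both cases $w(t,x)<u(t_0+t,x)$. Moreover,
$$w_t-b\cdot\nabla w=-\delta+2Ne^{2\beta t}\big[\xi\cdot(b(x)-b(X_{T-t}y))-\beta|\xi|^2\big]\le-\delta .$$
The second-order term of $\mathcal L_zw$ is $O(h)$, uniformly in $y$. For small $h$, Lemma 2 gives $u(t_0+T,y)>w(T,y)=k$. ∎

**Lemma 4 (a smooth approximation of $V_c$).** *Let $c\in\mathbb R$ and $\eta,r>0$. There are a function $\psi$, smooth near $\bar D$, and $\kappa>0$ such that $V_c\le\psi\le V_c+\eta$ on $\bar D$ and, for all $z$ near $c$,*
$$H_z(x,\nabla\psi)\le-\kappa\quad\text{on }\bar D\setminus B_r.$$

*Proof.* For $x\in D$, appending a segment to a path gives $V_c(x+tv)\le V_c(x)+tL_c(x,v)+o(t)$ as $t\downarrow0$. Hence $H_c(x,\nabla V_c)\le0$ wherever $V_c$ is differentiable, which is almost everywhere.

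Choose $T$ with $X_T\bar D\subset B_{r/4}$. The Lipschitz function $\Lambda(x)=\int_0^T|X_tx|^2dt$ satisfies
$$b\cdot\nabla\Lambda=|X_Tx|^2-|x|^2\le-3r^2/16\quad\text{a.e. in }D\setminus B_{r/2}.$$
So $H_c(x,\theta\nabla\Lambda)\le-\theta r^2/8$ there for small $\theta>0$. Fix such a $\theta<1$, small enough that $W=(1-\theta)V_c+\theta^2\Lambda$ is within $\eta/4$ of $V_c$. By convexity,
$$H_c(x,\nabla W)\le-\theta^2r^2/8\quad\text{a.e. in }D\setminus B_{r/2}.$$

Let $\tilde b$ be a smooth approximation of $b$ with $\tilde b\cdot n<0$ on $\partial D$. For small $\tau>0$, the map $J(x)=x+\tau\tilde b(x)$ sends $\bar D$ into $D$. Let $W_\tau$ be a mollification of $W$ with radius less than $\operatorname{dist}(J\bar D,\partial D)$, and put $\psi=W_\tau\circ J+\eta/2$.

As $\tau\to0$, $\psi\to W+\eta/2$ uniformly. Also $\nabla\psi(x)$ is within $O(\tau)$ of an average of $\nabla W$ over points of $D$ at distance $O(\tau)$ from $x$. By Jensen's inequality and uniform continuity, $H_c(x,\nabla\psi)\le-\theta^2r^2/8+o(1)$ on $\bar D\setminus B_r$. Fix a small $\tau$ and use continuity in $z$. ∎

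**Lemma 5 (paraboloids along an exit path).** *Let $c\in\mathbb R$ and $\eta,\mu>0$. There are $\kappa>0$ and quadratic polynomials $\phi_s$, depending continuously on $s\in[0,s_1]$, such that $\phi_s\le-\kappa$ and $\phi_0(0)=-M(c)-\eta$, and such that the following holds for all $z$ near $c$. If $x\in\bar D$, $s$ maximizes $\phi_s(x)$, and $\phi_s(x)\ge-2\mu$, then*
$$H_z(x,\nabla\phi_s(x))\ge\kappa .$$

*Proof.* Take a path from $0$ to $\partial D$ with action less than $M(c)+\eta$. Prolong it slightly along the outer normal, and approximate its derivative in $L^2$ by a continuous function. This gives a $C^1$ path $\gamma$ on $[0,s_1]$ with $\gamma(0)=0$, $\gamma(s_1)\notin\bar D$, and action still less than $M(c)+\eta$. Put
$$S(s)=\int_0^s\big(L_c(\gamma,\dot\gamma)+2\kappa\big),\qquad \phi_s(x)=S(s)-M(c)-\eta-N|x-\gamma(s)|^2,$$
with $\kappa>0$ so small that $S(s_1)\le M(c)+\eta-\kappa$.

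If $x\in\bar D$ and $\phi_s(x)\ge-2\mu$, then $|x-\gamma(s)|^2\le2\mu/N$. For $N$ large and $z$ near $c$, this forces
$$s<s_1\qquad\text{and}\qquad L_z(x,\dot\gamma(s))\le S'(s)-\kappa .$$
If $s$ is also a maximizer, then $s<s_1$ gives
$$0\ge\partial_s\phi_s(x)=S'(s)-\nabla\phi_s(x)\cdot\dot\gamma(s).$$
Therefore $H_z(x,\nabla\phi_s)\ge\nabla\phi_s\cdot\dot\gamma(s)-L_z(x,\dot\gamma(s))\ge\kappa$. ∎

## 3. The barrier

The next proposition says that a lower bound near the level $c$ decays no faster than about $e^{-M(c)/h}$. If $c$ is rising, the bound improves at about that rate.

**Proposition 6.** *Let $c\in\mathbb R$ and $\mu>0$, and assume one of the following:*

- $(-)$ $\ \mu<M(c)$;
- $(+)$ $\ \mu>M(c)$ *and $c$ is rising.*

*There are $\rho\in(0,\frac12)$, $h_0>0$, a ball $B_r\subset D$, and a compact set $E\subset\bar D$ with $g>c$ on $E\cap\partial D$, for which the following holds. Let $h<h_0$ and $0\le t_0<t_1$, and let $m\in C^1[t_0,t_1]$ satisfy, with the corresponding sign,*
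$$|m-c|\le\rho,\qquad m'\le\pm e^{-\mu/h},\qquad u(t_0,\cdot)\ge m(t_0)\text{ on }E .$$
*Then $u(t,x)\ge m(t)-2h$ on $[t_0,t_1]\times B_r$.*

*Proof.* **Constants.** Write $V=V_c$ and $M=M(c)$. Choose $\eta>0$ and $\ell$ as follows.

- In case $(-)$, require $\mu+4\eta<M$, and put $\ell=\mu+3\eta$.
- In case $(+)$, require $M+4\eta<\mu$ and $g>c$ on $\partial D\cap\{V\le M+5\eta\}$. This is possible by compactness, since $c$ is rising. Put $\ell=M+4\eta$, and take $\phi_s$ from Lemma 5.

Let $E=\{V\le\ell+\eta\}$. In both cases $g>c$ on $E\cap\partial D$; in case $(-)$ this set is empty.

Choose $B_r\subset D$ on which $V\le\eta$ and, in case $(+)$, $\phi_0\ge-M-2\eta$. Take $\psi$ from Lemma 4, and decrease $\kappa$ so that it serves in both lemmas. Choose $\rho\in(0,\frac12)$ so that their conclusions hold for $|z-c|\le2\rho$ and so that $g>c+\rho$ on $E\cap\partial D$. Finally choose $K>0$ with $c+\rho-K\eta\le g_{\min}$.

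**Definition.** Put
$$R=h\log\big(1+e^{(\psi-\ell)/h}\big),\qquad \sigma=\frac{e^{(\psi-\ell)/h}}{1+e^{(\psi-\ell)/h}}=1-e^{-R/h}.$$
Since $\psi\ge0$ on $\bar D$ and $\psi\le2\eta<\ell$ on $B_r$, for $h\le1$ we have
$$R\ge\max(\psi-\ell,0),\qquad \sigma\ge\tfrac12e^{-\ell/h},\qquad R,\sigma\le e^{(2\eta-\ell)/h}\ \text{ on }B_r. \tag{2}$$
Let $\Gamma_s=e^{\phi_s/h}$ in case $(+)$ and $\Gamma_s=0$ in case $(-)$. For small $h$ we have $0\le\Gamma_s\le e^{-\kappa/h}<h$. The barrier is
$$\boxed{\,w(t,x)=m(t)-h-KR(x)+\max_s\Gamma_s(x).\,}$$
By (2), $w\ge m-2h$ on $B_r$ for small $h$. So it suffices to verify the hypotheses of Lemma 2. All estimates below are uniform in $m$, $t_0$ and $t_1$.

**Initial and boundary values.** We have $w<m(t)\le c+\rho$ everywhere. So $w<u$ on $E$ at time $t_0$, and $w<g=u$ on $E\cap\partial D$ at all times. Outside $E$ we have $R>\eta$, so $w<c+\rho-K\eta\le u$.

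**Contact points.** Suppose $w=u=z$ at an interior point $(t,x)$. Fix an $s$ maximizing $\Gamma_s(x)$, and take $\tilde w=m-h-KR+\Gamma_s$. It suffices to show that, at $x$,
$$F:=-K\mathcal L_zR+\mathcal L_z\Gamma_s>\pm e^{-\mu/h}. \tag{3}$$
Using $\nabla R=\sigma\nabla\psi$ and $\nabla\sigma=h^{-1}\sigma(1-\sigma)\nabla\psi$, we compute
$$\mathcal L_zR=\sigma\big[(1-\sigma)H_z(x,\nabla\psi)+\sigma\,b\cdot\nabla\psi+O(h)\big]. \tag{4}$$
In case $(+)$ we also have
$$\mathcal L_z\Gamma_s=h^{-1}\Gamma_s\big[H_z(x,\nabla\phi_s)+O(h)\big]. \tag{5}$$
Note that $b\cdot\nabla\psi\le H_c(x,\nabla\psi)\le-\kappa$ outside $B_r$. There are three regions.

*Region 1: $R(x)>\sqrt h$.* Here $x\notin B_r$ by (2), and $1-\sigma\le e^{-1/\sqrt h}$. So (4) gives $\mathcal L_zR\le-\kappa+o(1)$, however far $z$ is from $c$. Also $\mathcal L_z\Gamma_s=o(1)$. Hence $F\ge K\kappa-o(1)$, and (3) holds.

In the other two regions $R(x)\le\sqrt h$. Because $z$ is the value of the barrier,
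$$|z-c|\le\rho+h+K\sqrt h\le2\rho .$$
So Lemmas 4 and 5 apply to this $z$.

*Region 2: $R(x)\le\sqrt h$ and $x\notin B_r$.* By (4) and (2),
$$-\mathcal L_zR\ge\tfrac12\kappa\sigma\ge\tfrac14\kappa e^{-\ell/h}.$$
This proves (3) in case $(-)$. In case $(+)$, Lemma 5 and (5) show that either $\mathcal L_z\Gamma_s\ge0$ or $\Gamma_s\le e^{-2\mu/h}$. Since $\ell<\mu$,
$$F\ge\tfrac14K\kappa e^{-\ell/h}-Ch^{-1}e^{-2\mu/h}>e^{-\mu/h}.$$

*Region 3: $x\in B_r$.* By (4) and (2), $|K\mathcal L_zR|\le Ce^{(2\eta-\ell)/h}$. In case $(-)$ this gives
$$F\ge-Ce^{-(\mu+\eta)/h}>-e^{-\mu/h}.$$
In case $(+)$ we have $\phi_s(x)\ge\phi_0(x)\ge-M-2\eta\ge-2\mu$. So Lemma 5 and (5) give
$$F\ge\Big(\frac{\kappa}{2h}-C\Big)e^{-(M+2\eta)/h}>e^{-\mu/h}.$$

This proves (3) in every region. ∎

## 4. Proof of the theorem

We first prove lower bounds that do not need (C).

**Proposition 7.** *Let $\lambda>0$ and let $D'\subset D$ be compact. Then*
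$$\liminf_{h\to0}\ \min_{D'}u(e^{\lambda/h},\cdot)\ge c$$
*in each of the following cases:*

1. *$c\le c_0$ and $M(c)>\lambda$;*
2. *$c\le c_0$ and $c$ is rising;*
3. *$c>c_0$, and every level in $[c_0,c]$ is rising and has $M<\lambda$.*

*Proof.* By Lemma 3, it suffices to find, for each small $\delta>0$, a ball $B_r$ such that $u\ge c-3\delta$ on $[\frac12e^{\lambda/h},e^{\lambda/h}]\times B_r$ for small $h$.

*Cases 1 and 2.* In case 1 use Proposition 6$(-)$ with $\lambda<\mu<M(c)$. In case 2 use Proposition 6$(+)$ with any $\mu>M(c)$. Let $2\delta\le\rho$. Since $u(0,\cdot)=g>c-\delta/2$ near $0$, Lemma 3 gives a $T$ with $u(T,\cdot)\ge c-\delta$ on $E$.

In case 1 take $m(t)=c-\delta-te^{-\mu/h}$ on $[T,e^{\lambda/h}]$. This function stays in $[c-2\delta,c]$ for small $h$, which gives the required bound. In case 2 take $m\equiv c-\delta$. This gives the bound for all $t\ge T$.

*Case 3.* Call a level $k$ *reached* if there are $r>0$ and times $t_h=o(e^{\lambda/h})$ such that $u\ge k$ on $[t_h,\infty)\times B_r$ for small $h$. Let $k^*$ be the supremum of the reached levels. The proof of case 2, applied at $c_0$, shows that $k^*\ge c_0$. It suffices to show that $k^*>c$.

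Suppose $k^*\le c$. Apply Proposition 6$(+)$ at the level $k^*$, with $M(k^*)<\mu<\lambda$. The level $k^*-\rho/2$ is reached. So Lemma 3 gives times $t_0=o(e^{\lambda/h})$ with $u(t_0,\cdot)\ge k^*-\rho$ on $E$. The function
$$m(t)=k^*+\rho-2\rho\exp\big(-(t-t_0)e^{-\mu/h}\big)$$
satisfies the hypotheses of Proposition 6 on every interval $[t_0,t_1]$. For $t\ge t_0+2e^{\mu/h}$ it exceeds $k^*+2\rho/3$. Hence $k^*+\rho/2$ is reached, a contradiction. ∎

**Proof of Theorem 1.** The function $-u$ solves (1) with data $-g$ and matrix $a(x,-z)$. This reflection exchanges rising and falling levels, so we may assume $c_1\ge c_0$. It also turns cases 1 and 2 of Proposition 7 into the following statement: if $c\ge c_0$, and either $M(c)>\lambda$ or $c$ is falling, then
$$\limsup_{h\to0}\ \max_{D'}u(e^{\lambda/h},\cdot)\le c. \tag{6}$$

*Lower bound.* If $c(\lambda)>c_0$, case 3 applies to every $c\in(c_0,c(\lambda))$. If $c(\lambda)=c_0$, then by (C) either $c_0$ is rising or it is a limit from below of rising levels, and case 2 applies. In both situations the lower limit is at least $c(\lambda)$.

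*Upper bound.* If $c(\lambda)=c_1$, apply (6) to falling levels decreasing to $c_1$. If $c(\lambda)<c_1$, continuity gives $c(\lambda')<c_1$ for $\lambda'>\lambda$ close to $\lambda$. Then $M(c(\lambda'))\ge\lambda'>\lambda$. Apply (6) to $c(\lambda')$ and let $\lambda'\downarrow\lambda$. ∎

**Remark.** The bounds in cases 2 and 3 hold uniformly in $t\ge e^{\lambda/h}$. So if $\lambda$ exceeds the maximum of $M$ between $c_0$ and $c_1$, then $u\to c_1$ uniformly on $[e^{\lambda/h},\infty)\times D'$. This is the uniform statement made after Theorem 3.1 in [FK].

## 5. The hypotheses as worded by Freidlin and Koralov

In [FK], $A(c)$ is a single point $x^*(c)$ for all $c\in[g_{\min},g_{\max}]$ except finitely many levels $c^i$, where it has two points. The function $G(c)=g(x^*(c))$ is piecewise continuous. The values of $g$ on $A(c^i)$ are denoted $G_1(c^i)$ and $G_2(c^i)$. They are the left and right limits of $G$ wherever these are defined, and by convention $G(c^i)=G_1(c^i)$.

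The level $c_1$ is defined by
$$c_1=\inf\{c\ge c_0:G(c)\le c\}\ \text{ if }G(c_0)\ge c_0,\qquad c_1=\sup\{c\le c_0:G(c)\ge c\}\ \text{ if }G(c_0)\le c_0 .$$
Their $c(\lambda)$ equals ours by the intermediate value theorem. They assume:

- $G(c)>c$ at levels accumulating at $c_1$ from below, if $c_1>g_{\min}$;
- $G(c)<c$ at levels accumulating at $c_1$ from above, if $c_1<g_{\max}$;
- $c_0$ is not a level $c^i$ with $G_1(c^i)\le c^i\le G_2(c^i)$.

The accumulation conditions in (C) follow, because there are only finitely many $c^i$, all levels below $g_{\min}$ are rising, and all levels above $g_{\max}$ are falling.

If $c_1>c_0$, then $G(c)>c$ on $[c_0,c_1)$. Taking right limits gives $G_2(c^i)\ge c^i$ there. If $c_1<c_0$, then $G(c)<c$ on $(c_1,c_0]$. In this interval $G_2(c^i)\le c^i$, by taking right limits or, if $c^i=c_0$, by the third assumption.

So (C) holds unless the exact equality $G_2(c^i)=c^i$ occurs in these intervals. Such an equality means that the graph of $G$, with both one-sided values included, meets the diagonal before $c_1$. The proof of [FK, Lemma 3.12] needs the graph to stay away from the diagonal there, and [IS2] counts such a meeting in the definition of $c_1$. The following example shows that this reading is necessary.

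## Appendix. The borderline configuration

This example is not used in the proof. It satisfies the literal wording of [FK], with $G_2(0)=0$, and the conclusion fails.

**The data.** Let $d=2$, $b(x)=-x$ and $e_\alpha=(\cos\alpha,\sin\alpha)$. Let $\partial D=\{f(\alpha)e_\alpha:|\alpha|\le\pi\}$, where $f$ is smooth and periodic and satisfies:

- $f=1+\alpha^8$ near $0$, and $f=1/|\cos\alpha|$ near $\pm\pi$;
- $f>1$ and $-1\le f\cos\alpha<1$ for $0<|\alpha|<\pi$.

Thus $\partial D$ contains a vertical segment $\Sigma$ centred at $(-1,0)$. Put
$$g_*=x_1-x_1^2+Kx_2^2,\qquad g=g_*+1-x_1^2,$$
with $K>0$ so large that $g_*\ge\alpha^2$ on $\partial D\setminus\Sigma$. On $\Sigma$ we have $g_*\ge-2$.

Take a nonzero smooth function $0\le\chi\le\frac12$ supported in $(-\frac14,0)$, and let
$$a(x,c)=\operatorname{diag}\big((1+\chi(x_1)\tanh c)^{-1},\,1\big).$$
Then
$$V_c(x)=|x|^2+\tanh c\int_0^{x_1}2s\chi(s)\,ds .$$
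Indeed, this function solves $H_c=0$, so its gradient satisfies $\nabla V_c\cdot v\le L_c(x,v)$. Equality holds along the radial paths $\dot x=x$.

It follows that $A(c)=\{(1,0)\}$ for $c>0$ and $A(c)=\{(-1,0)\}$ for $c<0$, while $A(0)$ consists of both points. So $G(c)=0$ for $c>0$ and $G(c)=-2$ for $c\le0$. Also $c_0=1$, $c_1=g_{\min}=-2$ and $M\le1$. The literal statement predicts $u(e^{\lambda/h},0)\to-2$ for $\lambda>1$. We show that, for small $h$,
$$u(t,0)>0\quad\text{for all }t\ge\log40 .$$

**A stationary subsolution.** Let
$$q(s)=Z^{-1}\int_0^s\int_{-\infty}^re^{(r^2-y^2)/h}\,dy\,dr,$$
with $Z$ chosen so that $q(1)=1$. Then $q$ is increasing, $q(0)=0$ and $\frac h2q''-sq'=h/(2Z)$.

The integral $\int_{-\infty}^re^{-y^2/h}dy$ is comparable to $\sqrt h$ for $r\ge0$, and is at most $C\sqrt h\,e^{-r^2/h}$ for $r\le0$. Hence $Z\asymp h^{3/2}e^{1/h}$ and, for small $h$:

- $q(1-h)\ge1/C$ and $q(-1)=o(h)$;
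- $q(s)\le Ce^{(s-1)/h}$ for $s\le1+O(h)$;
- $|q|+|q''|\le e^{-3/(4h)}$ on $[-\frac13,\frac13]$.

With $\omega=h^{1/8}$, put
$$P(x)=\frac1\omega\int_\omega^{2\omega}q(e_\theta\cdot x)\,d\theta,\qquad w=5P-3q(-x_1)-q(x_1).$$
Then $w(0)=0$ and $\mathcal L_0w=h/(2Z)$. The operators $\mathcal L_z$ and $\mathcal L_0$ differ only in the strip $|x_1|\le\frac14$, where $|w|+|\nabla^2w|\le Ce^{-3/(4h)}$. Therefore $\mathcal L_zw\ge-o(1)$ uniformly in $z$, and
$$\mathcal L_{w(x)}w\ge h/(2Z)-Ce^{-3/(2h)}>0. \tag{7}$$

**Boundary values.** For $x=f(\alpha)e_\alpha$ and $\theta\in[\omega,2\omega]$,
$$e_\theta\cdot x\le1+Ch-(\alpha-\theta)^2/C .$$
For small $|\alpha|$ this follows from $\alpha^8\le2^7(\theta^8+(\alpha-\theta)^8)$. For other $\alpha$, it holds because $e_\theta\cdot x=x_1+O(\omega)$ stays a fixed distance below $1$. Thus
$$P(x)\le\frac C\omega\int_\omega^{2\omega}e^{-(\alpha-\theta)^2/(Ch)}d\theta .$$
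The right side is $O(h^{3/8})=o(\omega^2)$ for all $\alpha$, and $o(h)$ for $|\alpha|\le\omega/2$. So it is $o(\alpha^2+h)$ uniformly. By monotonicity of $q$, the same bound holds on the segment from $0$ to $x$. Hence $w\le o(1)$ on $\bar D$.

On $\Sigma$ we have $w\le-3+o(1)$. At boundary points with $\alpha^2\le h$ we have $x_1\ge1-h$, so $w\le-1/C+o(1)$. At all other boundary points $w\le o(\alpha^2)$. Therefore $w<g_*\le g$ on $\partial D$.

**Comparison.** For $0\le t\le T=\log40$, put
$$\zeta=\tfrac9{100}+4e^{-t}\big(\tfrac1{10}-x_1^2\big).$$
On $\bar D$, where $|x_1|\le1$, this function satisfies
$$\zeta(0,\cdot)\le g-\tfrac13,\qquad \zeta\le1-x_1^2,\qquad \zeta(T,\cdot)\ge0,\qquad \zeta_t-b\cdot\nabla\zeta\le-\tfrac1{100}.$$
For small $h$, Lemma 2 applied to $w+\zeta$ gives $u(T,\cdot)>w$. By (7) and Lemma 2 again, $u(t,\cdot)>w$ for all $t\ge T$. In particular $u(t,0)>0$. ∎
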